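\documentclass{amsart}
\usepackage{a4wide,amssymb,amsbsy,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}

\title{Eventual recognizability by counting edges and vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Berth\'e, Steiner,
Thuswaldner and Yassawi on the eventual recognizability of sequences of
morphisms. We obtain it in the sharp form due to B\'eal, Perrin, Restivo and
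Steiner: if $\liminf |\A_n| = K < \infty$, then recognizability for aperiodic
points fails at no more than $\max\{K-2,0\}$ levels. The proof rests on one
observation, established by comparing the dimensions of two vector spaces. If two
distinct bi-infinite paths in a finite labelled graph have the same aperiodic
label, then gluing them together lowers the number of edges minus the number of
vertices. No defect theorem, elementary morphism or induction on word lengths is
needed. The same observation gives the recognizability of substitutions and the
criteria of Berth\'e et al.\ for full recognizability, and it also covers erasing
morphisms.
\end{abstract}

\maketitle

\section{Introduction}

A morphism $\sigma:\A\to\B^+$ is \emph{recognizable} in a set $X\subseteq\A^\Z$
if a bi-infinite word can be cut in at most one way into blocks $\sigma(a)$ that
spell out a point of~$X$; precise definitions are in Section~\ref{sec:def}.
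Moss\'e \cite{Mosse92,Mosse96} proved that a primitive aperiodic substitution is
recognizable in the shift that it generates. Bezuglyi, Kwiatkowski and Medynets
\cite{BKM} removed the assumption of primitivity, building on work of Downarowicz
and Maass \cite{DM}.

Berth\'e, Steiner, Thuswaldner and Yassawi \cite{BSTY} took up the question for a
sequence of morphisms $\sigma_n:\A_{n+1}\to\A_n^+$, which defines a shift at each
level~$n$. Their central result \cite[Theorem~5.1]{BSTY} says that all but
finitely many $\sigma_n$ are recognizable for aperiodic points, provided that
$\liminf|\A_n|<\infty$ and that the points at each level have a bounded number of
different languages. They also showed that every substitution is recognizable for
the aperiodic points of its shift \cite[Theorem~5.3]{BSTY}, and they gave three
sufficient conditions for recognizability in the full shift
\cite[Theorem~3.1]{BSTY}. Their proof of the central result produces many
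factorizations of one point without common cuts, and then applies the Infection
Lemma of~\cite{DM}. See \cite{DDMP} for a variant that uses a bound of
Karhum\"aki and Ma\v{n}uch instead.

The simplest proof known to us is that of B\'eal, Perrin, Restivo and Steiner
\cite{BPRS}, who also removed the condition on languages, found the optimal bound
on the number of non-recognizable levels, and allowed erasing morphisms. Starting
from a high level, they factor the composed morphism through a smaller alphabet at
each non-recognizable level. The factorization is supplied by a theorem of
Karhum\"aki, Ma\v{n}uch and Plandowski \cite{KMP}, which they quote: a morphism
that does not factor through a smaller alphabet (an \emph{elementary} morphism)
is recognizable in the full shift for aperiodic points. That theorem carries the
main difficulty. Its proof in \cite[Section~4]{BPR} combines a separate argument
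for left permutative morphisms, a defect theorem for one-sided infinite words
proved by induction on length, a lemma on compositions, and a second induction on
length.

We keep from \cite{BPRS} the plan of descending from a high level while an
integer drops at each non-recognizable level, but we use a different integer. We
regard an alphabet as a graph with one vertex and one loop for each letter, we
allow arbitrary labelled graphs, and we count edges minus vertices. Applying a
morphism subdivides edges and leaves this number unchanged. A failure of
recognizability gives two paths with the same aperiodic label, and gluing them
lowers the number (Lemma~\ref{l:glue}). As the glued graph never has to be turned
back into an alphabet, the theorem of \cite{KMP} and all the steps in its proof
become unnecessary; we neither use nor reprove it. We also have no need to lift
representations from one level to higher ones.

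This yields the three results of \cite{BSTY} mentioned above, as
Theorem~\ref{t:main}, Corollary~\ref{c:subst} and Theorem~\ref{t:full}. The
statements are not new; our contribution is the proof, and in particular
Lemma~\ref{l:glue}, which we have not found in the literature. Several of its
ingredients are classical. Subdividing a one-vertex graph gives the flower
automaton of the theory of codes \cite{BPRe}. Identifying equally labelled edges
while keeping track of the Euler characteristic is familiar from Stallings
\cite{Stallings}, and Louder and Wilton \cite{LW} prove much deeper inequalities
for graphs glued along cycles. The loss of one generator for each independent
relation is the theme of the defect theorems surveyed in \cite{HK}. The last step
of the lemma, where the absence of branching forces periodicity, is that of Morse
and Hedlund \cite{MH}.

Section~\ref{sec:def} contains the definitions. The complete proof of eventual
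recognizability is in Section~\ref{sec:main}. The two remaining sections are
supplements: Section~\ref{sec:full} treats the full shift, and
Section~\ref{sec:erasing} recovers the results of \cite{BPRS} on erasing
morphisms.

\section{Recognizability and labelled graphs}\label{sec:def}

\subsection{Definitions of recognizability}
Our terminology follows \cite{BSTY}. Alphabets are finite and non-empty. Until
Section~\ref{sec:erasing}, morphisms are non-erasing, and we write them as
$\sigma:\A\to\B^+$. For $x\in\A^\Z$, the point $\sigma(x)\in\B^\Z$ is the
concatenation of the words $\sigma(x_i)$, with $\sigma(x_0)$ starting at
index~$0$. We write $T$ for the left shift and call $y$ \emph{aperiodic} if
$T^p(y)\ne y$ for all $p\ge1$.

\begin{definition}
A \emph{centered $\sigma$-representation} of $y\in\B^\Z$ in a set
$X\subseteq\A^\Z$ is a pair $(k,x)$ with
\[
x\in X,\qquad 0\le k<|\sigma(x_0)|,\qquad y=T^k\sigma(x).
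\]
If no aperiodic point has two such representations, then $\sigma$ is
\emph{recognizable in $X$ for aperiodic points}. When $X=\A^\Z$, we call $\sigma$
\emph{fully recognizable for aperiodic points}.
\end{definition}

Let $\bs=(\sigma_n)_{n\ge0}$ be a sequence of morphisms
$\sigma_n:\A_{n+1}\to\A_n^+$. Put
$\sigma_{[n,N)}=\sigma_n\circ\dots\circ\sigma_{N-1}$, with $\sigma_{[n,n)}$ the
identity. The shift $X_{\bs}^{(n)}$ consists of the points of $\A_n^\Z$ each of
whose subwords occurs in $\sigma_{[n,N)}(a)$ for some $N>n$ and $a\in\A_N$. If all
$\sigma_n$ are equal to one substitution $\sigma:\A\to\A^+$, then all these shifts
are equal to the substitutive shift~$X_\sigma$.

\begin{definition}
A level $n$ is \emph{exceptional} if $\sigma_n$ is not recognizable in
$X_{\bs}^{(n+1)}$ for aperiodic points. The sequence $\bs$ is \emph{eventually
recognizable for aperiodic points} if it has only finitely many exceptional
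levels.
\end{definition}

\subsection{Labelled graphs}
By a \emph{graph over $\A$} we mean a finite, strongly connected, directed graph
$G=(V,E)$ with source and range maps $s,r:E\to V$ and a labelling
$\lambda:E\to\A$. Loops and multiple edges are allowed. A \emph{path} is a finite
or bi-infinite sequence of edges with $r(e_k)=s(e_{k+1})$. Bi-infinite paths are
indexed by~$\Z$, and two of them are distinct if they differ at some index. Let
$X_G\subseteq\A^\Z$ be the set of labels of bi-infinite paths. By K\"onig's lemma,
a point lies in $X_G$ as soon as all its sufficiently long subwords label paths.

A \emph{quotient} of $G$ is the image of $G$ under maps on vertices and edges that
respect $s$, $r$ and~$\lambda$. It is again strongly connected, and each path of
$G$ projects to a path with the same label.

The \emph{excess} of $G$ is
\begin{equation}\label{e:ex}
\ex(G)=|E|-|V|=\sum_{v\in V}\big(|s^{-1}(v)|-1\big)
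=\sum_{v\in V}\big(|r^{-1}(v)|-1\big).
\end{equation}
If $G$ has an edge, then all terms of these sums are non-negative, and they all
vanish only when $G$ is a single cycle. Hence
\begin{equation}\label{e:lower}
\ex(G)\ge1\quad\text{if $X_G$ contains an aperiodic point.}
\end{equation}
The \emph{rose} $R_\A$ has one vertex and one loop labelled $a$ for each $a\in\A$.
Its excess is $|\A|-1$, and $X_{R_\A}=\A^\Z$.

\section{Eventual recognizability of $S$-adic shifts}\label{sec:main}

\subsection{Statement of the result}

\begin{theorem}\label{t:main}
Let $\bs$ be a sequence of morphisms $\sigma_n:\A_{n+1}\to\A_n^+$ with
$K=\liminf_{n\to\infty}|\A_n|<\infty$. Then $\bs$ has at most $\max\{K-2,0\}$
exceptional levels. In particular, $\bs$ is eventually recognizable for aperiodic
points.
\end{theorem}

Nothing is assumed about growth, minimality or the languages of points, so this
contains \cite[Theorems~5.1 and~5.2]{BSTY}. The bound is attained by an example in
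\cite{BPRS}. In a constant sequence, either every level is exceptional or none is.
We therefore also obtain \cite[Theorem~5.3]{BSTY}.

\begin{corollary}\label{c:subst}
Every substitution $\sigma$ is recognizable in $X_\sigma$ for aperiodic points.
\end{corollary}

\subsection{Gluing two paths}

\begin{lemma}[Gluing Lemma]\label{l:glue}
If two distinct bi-infinite paths in a graph $G$ have the same aperiodic label,
then $G$ has a quotient $\bar G$ with $1\le\ex(\bar G)<\ex(G)$.
\end{lemma}

\begin{proof}
Let $(e_k)$ and $(e'_k)$ be the two paths and $y$ their label. Put $v_k=s(e_k)$
and $v'_k=s(e'_k)$. Let $\bar E$ and $\bar V$ be the sets of classes of the
equivalence relations on $E$ and $V$ generated by
\[
e_k\sim e'_k\quad\text{and}\quad v_k\sim v'_k\qquad(k\in\Z).
\]
The edges $e_k$ and $e'_k$ have the same label, equivalent sources $v_k,v'_k$, and
equivalent ranges $v_{k+1},v'_{k+1}$. Thus $\bar G=(\bar V,\bar E)$ is a quotient
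of~$G$. As $y\in X_{\bar G}$, we have $\ex(\bar G)\ge1$ by~\eqref{e:lower}.

Let $\Q^E$ and $\Q^V$ be the vector spaces with bases $E$ and~$V$. Let
$U\subseteq\Q^E$ be spanned by the vectors $d_k=e_k-e'_k$, and $W\subseteq\Q^V$ by
the vectors $v_k-v'_k$. A linear form vanishes on $U$ exactly when it is constant
on each class of edges, so $\dim U=|E|-|\bar E|$. Likewise $\dim W=|V|-|\bar V|$.
We thus have to show that $\dim U>\dim W$.

Extend $s$ and $r$ to linear maps $\Q^E\to\Q^V$. Since
\[
r(d_k)=v_{k+1}-v'_{k+1}=s(d_{k+1})\qquad(k\in\Z),
\]
both of them map $U$ onto~$W$. Suppose that $\dim U\le\dim W$. Then both restrict
to isomorphisms from $U$ to~$W$, and $\varphi=(s|_U)^{-1}\circ r|_U$ is an
automorphism of $U$ with $\varphi(d_k)=d_{k+1}$ for all~$k$. The paths are
distinct, so some $d_k$ is non-zero, and hence all are. The sequence $(d_k)$ takes
finitely many values, so $d_i=d_{i+p}$ for some $i\in\Z$ and $p\ge1$. Applying
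$\varphi^{k-i}$ gives $d_k=d_{k+p}$ for all $k\in\Z$. But a non-zero vector
$e_k-e'_k$ determines~$e_k$. Therefore $e_k=e_{k+p}$ for all~$k$, and $y$ is
periodic, a contradiction.
\end{proof}

\subsection{Applying a morphism to a graph}
Let $G$ be a graph over $\A$ and $\sigma:\A\to\B^+$ a morphism. The graph
$\sigma(G)$ over $\B$ is obtained by subdividing each edge $e$, with label $a$
say, into a chain of edges $(e,0),\dots,(e,|\sigma(a)|-1)$ that spells
$\sigma(a)$.

\begin{lemma}\label{l:subdivide}
The graph $\sigma(G)$ has the following properties.
\begin{enumerate}
\item We have $\ex(\sigma(G))=\ex(G)$.
\item If a word $w$ labels a path in $G$, then $\sigma(w)$ labels a path in
$\sigma(G)$ with the same endpoints.
\item If $y$ has two centered $\sigma$-representations in $X_G$, then $y$ labels
two distinct bi-infinite paths in $\sigma(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
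Subdivision adds as many vertices as edges, which gives~(1), and (2) holds by
construction. For~(3), let $(k,x)$ be a centered representation of $y$ in $X_G$,
and choose a path $(e_i)$ with label~$x$. Replace each $e_i$ by its chain, and
give index $0$ to the edge $(e_0,k)$ in the chain replacing~$e_0$. The resulting
path has label $T^k\sigma(x)=y$. Its edge of index $0$ shows $k$ and~$e_0$, and
the chains that it traverses before and after show the other~$e_i$. It thus
determines $(k,x)$, so distinct representations give distinct paths.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{sec:proof}
Fix $m$ with $|\A_m|=K$. For $n=m,m-1,\dots,0$, we construct a graph $G_n$ over
$\A_n$ such that
\begin{equation}\label{e:reads}
\text{every word in $\sigma_{[n,m)}(\A_m^*)$ labels a path in $G_n$.}
\end{equation}
This property implies that $X_{\bs}^{(n)}\subseteq X_{G_n}$. Indeed, there are
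only finitely many words $\sigma_{[n,N)}(a)$ with $n<N\le m$. So every
sufficiently long subword of a point of $X_{\bs}^{(n)}$ occurs in a word
$\sigma_{[n,m)}(\sigma_{[m,N)}(a))$ with $N>m$, and thus labels a path.

Start with $G_m=R_{\A_m}$, which has excess $K-1$. Given $G_{n+1}$, the graph
$\sigma_n(G_{n+1})$ satisfies \eqref{e:reads} by Lemma~\ref{l:subdivide}(2), and
so do its quotients. If level $n$ is not exceptional, put $G_n=\sigma_n(G_{n+1})$,
so that $\ex(G_n)=\ex(G_{n+1})$. If it is exceptional, then some aperiodic point
has two centered $\sigma_n$-representations in
$X_{\bs}^{(n+1)}\subseteq X_{G_{n+1}}$. By Lemmas~\ref{l:subdivide}
and~\ref{l:glue}, we can then take for $G_n$ a quotient of $\sigma_n(G_{n+1})$
with
\begin{equation}\label{e:drop}
1\le\ex(G_n)<\ex(G_{n+1}).
\end{equation}

If there are $j\ge1$ exceptional levels below $m$ and $n$ is the lowest of them,
then $1\le\ex(G_n)\le K-1-j$, that is, $j\le K-2$. Since $m$ can be chosen
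arbitrarily large, the theorem follows.\qed

\medskip
We illustrate the gluing with two examples.

\begin{example}
Let $\sigma:a\mapsto00,\ b\mapsto01,\ c\mapsto10$, as in \cite[Example~4.3]{BSTY}.
The subdivided rose has four vertices and six edges $a_0,a_1,b_0,b_1,c_0,c_1$. The
aperiodic point $\cdots0001000\cdots$ labels the two paths
\[
\begin{matrix}
\cdots&a_0&a_1&b_0&b_1&a_0&a_1&a_0&\cdots\\
\cdots&a_1&a_0&a_1&c_0&c_1&a_0&a_1&\cdots
\end{matrix}
\]
Gluing them leaves one vertex and the two edges $\{a_0,a_1,b_0,c_1\}$ and
$\{b_1,c_0\}$. The excess falls from $2$ to~$1$.
\end{example}

\begin{example}
Aperiodicity is needed for the excess to fall. For the Thue--Morse morphism
$a\mapsto01,\ b\mapsto10$, the subdivided rose has three vertices and four edges.
Gluing the two paths labelled $\cdots0101\cdots$ leaves one vertex and two edges,
so the excess remains~$1$.
\end{example}

\section{Full recognizability for aperiodic points}\label{sec:full}

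\subsection{Statement of the result}
For $\sigma:\A\to\B^+$, let $M_\sigma$ be the $\B\times\A$ matrix whose entry
$(b,a)$ counts the occurrences of $b$ in $\sigma(a)$. We call $\sigma$ \emph{left}
(\emph{right}) \emph{permutative} if the words $\sigma(a)$, $a\in\A$, have
pairwise different first (last) letters. Two morphisms are \emph{rotationally
conjugate} if they can be named $\sigma$ and $\tilde\sigma$ in such a way that,
for some word $w$, we have $w\sigma(a)=\tilde\sigma(a)w$ for all $a\in\A$. The
following is \cite[Theorem~3.1]{BSTY}.

\begin{theorem}\label{t:full}
Each of the following conditions implies that $\sigma:\A\to\B^+$ is fully
recognizable for aperiodic points:
\begin{itemize}
\item $|\A|=2$;
\item $\rk(M_\sigma)=|\A|$;
\item $\sigma$ is rotationally conjugate to a left or right permutative morphism.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{t:full}}
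If $w\sigma(a)=\tilde\sigma(a)w$ for all letters, then the same identity holds for
all words. Hence $|\sigma(a)|=|\tilde\sigma(a)|$ and
$\sigma(x)=T^{|w|}\tilde\sigma(x)$ for all $x\in\A^\Z$. The centered
$\tilde\sigma$-representations of $y$ are thus the centered
$\sigma$-representations of $T^{|w|}(y)$. In the third case, we may therefore
assume that $\sigma$ itself is left or right permutative.

Suppose that an aperiodic point has two centered $\sigma$-representations. By
Lemmas~\ref{l:subdivide} and~\ref{l:glue}, the graph $\sigma(R_\A)$ has a quotient
$G=(V,E)$ with
\[
1\le\ex(G)\le|\A|-2.
\]
In particular, $|\A|\ne2$. Each $\sigma(a)$ labels a closed path $\gamma_a$ in $G$
based at the image $o$ of the vertex of the rose. If $\sigma$ were left or right
permutative, then $o$ would have at least $|\A|$ outgoing or at least $|\A|$
incoming edges, and \eqref{e:ex} would give $\ex(G)\ge|\A|-1$.

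Finally, as $G$ is connected, the linear map $s-r:\Q^E\to\Q^V$ has rank $|V|-1$,
so its kernel has dimension $\ex(G)+1<|\A|$. This kernel contains the sum of the
edges of each~$\gamma_a$, counted with multiplicity. The linear extension of
$\lambda$ sends this sum to the column of $M_\sigma$ indexed by~$a$. Hence
$\rk(M_\sigma)<|\A|$, and none of the three conditions holds.\qed

\section{Erasing morphisms}\label{sec:erasing}

\subsection{Statement of the result}
We now allow $\sigma(a)$ to be empty. In a centered $\sigma$-representation
$(k,x)$, the point $x$ is then required to have infinitely many non-erased letters
in both directions. The other definitions are unchanged. Following \cite{BPRS}, a
level $n$ is \emph{representable} if every point of $X_{\bs}^{(n)}$ has a centered
$\sigma_n$-representation in $X_{\bs}^{(n+1)}$. The main theorem of that paper
reads as follows.

\begin{theorem}\label{t:erasing}
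Let $\bs$ be a sequence of morphisms $\sigma_n:\A_{n+1}\to\A_n^*$ with
$K=\liminf_{n\to\infty}|\A_n|<\infty$. Then at most $\max\{K-2,0\}$ levels are
exceptional, and at most $K-1$ levels are not representable.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:erasing}}
Given a graph $G=(V,E)$ and a morphism $\sigma$, let $H=(V,F)$, where $F$ is the
set of edges whose label is erased. Let $c$ be the number of connected components
of $H$, ignoring orientations. Define $\sigma(G)$ by contracting each component to
a vertex, deleting the edges of $F$, and subdividing the other edges as before.
This graph is strongly connected, and $\sigma(w)$ labels a path in it whenever $w$
labels a path in~$G$. Moreover,
\[
\ex(G)-\ex(\sigma(G))=|F|-|V|+c.
\]
This number is zero if $H$ is a forest as an undirected multigraph, and positive
otherwise. If $H$ is a forest, then each directed path in $H$ has fewer than $|V|$
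edges and is determined by its endpoints. In that case
Lemma~\ref{l:subdivide}(3) remains true: the path constructed in its proof
determines $k$ and the non-erased edges among the $e_i$, and these determine the
erased edges between them.

We repeat the construction of Section~\ref{sec:proof}, writing $H_n$ for the
graph of the edges of $G_{n+1}$ erased by~$\sigma_n$. If $H_n$ is a forest, we
define $G_n$ exactly as before. Otherwise we put $G_n=\sigma_n(G_{n+1})$, which
already has smaller excess than $G_{n+1}$. If moreover $n$ is exceptional, then
$X_{G_n}$ contains an aperiodic point, and $\ex(G_n)\ge1$ by~\eqref{e:lower}. So
\eqref{e:reads} holds at all levels, the excess never increases as $n$ decreases,
and \eqref{e:drop} holds at all exceptional levels. The first bound follows as
before.

For the second bound, we show that level $n<m$ is representable if $H_n$ is a
forest. Let $y\in X_{\bs}^{(n)}$. For large $\ell$, the word
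$y_{-\ell}\cdots y_\ell$ occurs in $\sigma_n(w_\ell)$, where
$w_\ell=\sigma_{[n+1,N)}(a)$ for some $N>m$ and $a\in\A_N$. Each $w_\ell$ labels a
path in $G_{n+1}$, so its runs of erased letters have length bounded independently
of~$\ell$. Index $w_\ell$ so that its letter of index $0$ is the one whose image
covers $y_0$, say at offset~$k_\ell$. Along a subsequence, $k_\ell$ is a constant
$k$ and $w_\ell$ converges to a point $x\in X_{\bs}^{(n+1)}$. The runs of erased
letters in $x$ are bounded, and $(k,x)$ is a centered $\sigma_n$-representation
of~$y$.

Thus $\ex(G_n)<\ex(G_{n+1})$ at each non-representable level $n<m$. At such a
level we also have $\ex(G_n)\ge0$, because
$X_{G_n}\supseteq X_{\bs}^{(n)}\ne\emptyset$. As $\ex(G_m)=K-1$, there are at most
$K-1$ of these levels below $m$, and $m$ can be chosen arbitrarily large.\qed

\end{document}
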